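\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arctanh}{arctanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{$H$-surfaces with two ends and arbitrary genus in $\h^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $0<H\leq\frac12$ and $g\geq1$, we construct properly Alexandrov-embedded surfaces in $\h^2\times\R$ with constant mean curvature $H$, genus $g$ and two embedded ends. When $H<\frac12$, the ends approach vertical $H$-cylinders from the convex side. In this range we also prove that self-intersections are unavoidable: a properly embedded $H$-surface with two ends asymptotic to vertical $H$-cylinders is an $H$-catenoid or an $H$-catenodoid. This was conjectured by Castro-Infantes and Santiago.
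\end{abstract}

\maketitle

\section{Introduction}

Having two ends is a strong restriction on a surface of constant mean curvature $H$ (an $H$-surface). The model result is Schoen's characterization~\cite{Sc} of the catenoid among the complete immersed minimal surfaces of $\R^3$ with finite total curvature and two embedded ends. For $H>0$, embeddedness becomes essential. Korevaar, Kusner and Solomon~\cite{KKS} showed that the properly embedded examples with finite genus and two ends are Delaunay surfaces, while Kapouleas~\cite{Kap}, and later Pacard and Rosenberg~\cite{PR}, found immersed ones with positive genus. In $\h^3$, Rossman and Sato~\cite{RS} obtained immersed examples with $H=1$ and genus one.

The analogue of Schoen's theorem for minimal surfaces in $\h^2\times\R$ is due to Hauswirth, Nelli, Sa Earp and Toubiana~\cite{HNST}. For $0<H\leq\frac12$, the role of the catenoid is played by two families of annuli, the $H$-catenoids and the $H$-catenodoids, see Plehnert~\cite{Ple} and Castro-Infantes, Manzano and Rodr\'iguez~\cite{CMR}. Castro-Infantes and Santiago~\cite[Theorem~1.1]{CS} discovered that, for all these values of $H$, there are also properly immersed $H$-surfaces with genus one and two ends. For $H<\frac12$ their ends are asymptotic to vertical $H$-cylinders. Our first result removes the restriction on the genus.

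\begin{theorem}\label{th:A}
Let $0<H\leq\frac12$ and $g\geq1$. There is a family $\Sigma^*_\delta$, $0<\delta<\delta_0$, of properly Alexandrov-embedded $H$-surfaces in $\h^2\times\R$ with genus $g$ and two embedded ends, uncountably many of which are pairwise non-congruent. They are symmetric about a horizontal slice and about a vertical plane that swaps the ends. If $H<\frac12$, each end is asymptotic to a vertical $H$-cylinder from the convex side. If $H=\frac12$, each end is a normal graph over the complement of a compact set in a horocylinder.
\end{theorem}

Here \emph{properly Alexandrov-embedded} means that the surface bounds a properly immersed $3$-manifold. As for the $H$-catenodoids, the mean curvature vector points out of this manifold.

In the introduction of~\cite{CS} it is conjectured that a Schoen-type theorem does hold for embedded surfaces. Our second result proves this conjecture.

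\begin{theorem}\label{th:B}
Let $0<H<\frac12$, and let $M\subset\h^2\times\R$ be a connected properly embedded $H$-surface with two ends, each asymptotic to a vertical $H$-cylinder. Then $M$ is an $H$-catenoid or an embedded $H$-catenodoid.
\end{theorem}

The hypothesis is only that each end has the same asymptotic boundary as a cylinder. Nothing is assumed about the genus, the total curvature or the rate of convergence. It follows that, for $H<\frac12$, neither the surfaces of Theorem~\ref{th:A} nor the two-ended surfaces of~\cite{CS} are embedded.

As in~\cite{CM,CS}, our examples are conjugate to Jenkins--Serrin graphs in $\E(4H^2-1,H)$. For genus $g$ we meet $3g+1$ period problems. We solve them by a degree argument over a very thin polygon, for which the $H$-surface resembles two almost tangent cylinders joined by $g+1$ small necks. The necks turn out to be located, asymptotically and up to scale, at the zeros of a Hermite polynomial. These zeros were used by Traizet and Weber~\cite{TW} to balance helicoids in $\R^3$. The computation of a force as a residue of a limit harmonic function is in the spirit of Hoffman, Traizet and White~\cite{HTW}, and several necks clustering at one point of tangency appear in~\cite{PR}. A different gluing of tangent horocylinders, with $g+2$ ends, was proposed by Christian~\cite{Chr}.

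For Theorem~\ref{th:B} we use Alexandrov reflection in three directions, as in~\cite{HNST}. No expansion of the ends is needed, because the Jacobi operator of a cylinder has a negative zeroth order term. This idea is borrowed from semilinear equations, see Li and Ni~\cite{LN}.

Section~\ref{sec:prelim} collects the known facts that we need. Theorem~\ref{th:A} is proved in Section~\ref{sec:construction} and Theorem~\ref{th:B} in Section~\ref{sec:schoen}. These two sections are independent.

\section{Preliminaries}\label{sec:prelim}

Fix $0<H\leq\frac12$, and put $c=\sqrt{1-4H^2}$ and $S(x)=\int_0^x\cosh(cs)\,ds$. We represent $\E(4H^2-1,H)$ as $\R^3$ with the metric
\[
dx^2+\cosh^2(cx)\,dy^2+(dz-2HS(x)\,dy)^2
\]
and the positive orthonormal frame
\[
E_1=\partial_x,\qquad E_2=\frac{\partial_y+2HS(x)\partial_z}{\cosh(cx)},\qquad \xi=\partial_z.
\]
Translations in $y$ and $z$ are isometries, and $\pi(x,y,z)=(x,y)$ is a Killing submersion onto $\M^2(-c^2)$. In $\h^2\times\R$ the projection to $\h^2$ is also called $\pi$, and the height is called $t$.

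\subsection{Minimal graphs in $\E(4H^2-1,H)$}

The graph $z=u(x,y)$ has upward normal $N=(\xi-Gu)/\sqrt{1+|Gu|^2}$, where $Gu=u_xE_1+\frac{u_y-2HS}{\cosh(cx)}E_2$. It is minimal if and only if $X_u=Gu/\sqrt{1+|Gu|^2}$ is divergence free in the base. We will use the following facts.

\begin{enumerate}
\item[(F1)] Over a bounded convex geodesic polygon there is a minimal graph with prescribed bounded continuous values on the open sides. One side may be given the value $+\infty$ or $-\infty$ instead. Two minimal graphs over a bounded domain which are ordered on the boundary, except at finitely many points, are ordered inside. Locally bounded sequences of minimal graphs subconverge smoothly. Solutions over small triangles are local barriers for finite and infinite values along a side. See~\cite{DMN}.
\item[(F2)] Suppose that the values on each side of a convex polygon are $\pm\infty$ or describe a horizontal geodesic. Then the closure of the graph is bounded by these geodesics and by vertical geodesics over the vertices. It extends smoothly by axial symmetry across both types, and no singularity appears where a vertical and a horizontal one meet. See~\cite{CMT}.
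\item[(F3)] There are $\varepsilon_0,\varepsilon_1,C>0$ with the following property. Let a minimal surface or an $H$-surface pass through $p$, have no boundary in $B_r(p)$, $r\leq\varepsilon_0$, and have area at most $(1+\varepsilon_0)\pi r^2$ there. Then it meets $B_{\varepsilon_1r}(p)$ in a single graphical disk with $|A|\leq C/r$. This is Allard's theorem~\cite{All}, valid in both of our ambient spaces.
\end{enumerate}

If $\wt\Sigma$ is a minimal graph over $\Omega$, then $N$ extends by vertical translations to a divergence-free unit field on $\Omega\times\R$. Let $K\subset\Omega\times\R$ be a bounded piecewise smooth open set. The divergence theorem on the two parts into which $\wt\Sigma$ cuts $K$ gives
\begin{equation}\label{eq:area}
2\Area(\wt\Sigma\cap K)\leq\Area(\partial K).
\end{equation}

\subsection{The umbrella, the surface $\mathcal I$ and the $H$-cylinders}\label{subsec:models}

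The horizontal geodesics through a point $p$ form the umbrella $\mathcal U_p$. Those orthogonal to a given horizontal geodesic, the axis, form the surface $\mathcal I$. Both are entire minimal graphs, with horizontal tangent plane at $p$ and along the axis respectively, see~\cite[Section~2]{CMR}. If $v$ is the defining function, then $|Gv|$ is at most $2H$ times the distance to the projection of $p$ or of the axis. A horizontal curve whose projection turns counterclockwise around $\pi(p)$ has strictly increasing height over $\mathcal U_p$.

A \emph{vertical $H$-cylinder} is a surface $\mathcal C=\alpha\times\R$, where $\alpha\subset\h^2$ is a complete curve of curvature $2H$. Its mean curvature vector points to the convex side. For $H=\frac12$ it is a horocylinder. For $H<\frac12$, the curve $\alpha$ is at constant distance $d_H=\arctanh(2H)$ from a geodesic. In this case an end is \emph{asymptotic to $\mathcal C$} if it has the same asymptotic boundary as $\mathcal C$ in $\overline{\h^2}\times[-\infty,+\infty]$.

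Recall that a curve of $\h^2$ with $|k_g|\leq k_0<1$ is a quasi-geodesic, with constants depending only on $k_0$. It stays within distance $\arctanh k_0$ of the geodesic joining its finite or ideal endpoints.

\subsection{Conjugation}\label{subsec:conj}

The correspondence of Daniel~\cite{Dan}, see also~\cite{HST}, is an isometric bijection, up to congruence, between simply connected minimal surfaces $\wt\Sigma$ in $\E(4H^2-1,H)$ and $H$-surfaces $\Sigma$ in $\h^2\times\R$. The shape operators, the tangent parts of the vertical fields and the angle functions satisfy
\begin{equation}\label{eq:daniel}
A=J\wt A+H\,\mathrm{id},\qquad T=J\wt T,\qquad \nu=\wt\nu.
\end{equation}
Horizontal geodesics of $\wt\Sigma$ correspond to curves along which $\Sigma$ meets a vertical plane orthogonally. Vertical geodesics correspond to curves along which $\Sigma$ meets a slice orthogonally. Axial symmetries correspond to mirror symmetries. If $N=\cos\theta\,E_1+\sin\theta\,E_2$ along a vertical geodesic with velocity $\xi$, then the conjugate curve has curvature
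\begin{equation}\label{eq:kg}
k_g=2H-\theta'
\end{equation}
with respect to $N$. For all this see~\cite[Section~2]{CMR}.

On $\Sigma$ we have $T=\nabla t$ and $\nabla\nu=-AT$. Since $A$ has trace $2H$, the curvature of a level curve of $t$ in its slice is
\begin{equation}\label{eq:level}
k_g=\frac{1}{\sqrt{1-\nu^2}}\Big(2H+\frac{\langle\nabla\nu,T\rangle}{1-\nu^2}\Big).
\end{equation}

For $H<\frac12$, take a right triangle with one ideal vertex in $\M^2(-c^2)$. There is a unique minimal graph over it which is bounded by two concurrent horizontal geodesics over the legs and has the value $+\infty$ over the third side, see~\cite[Lemma~3.2]{CMR} and~\cite[Proposition~2.2 and Remark~1]{CS}. Its conjugate, extended by reflections, is by definition an \emph{$H$-catenoid} or an \emph{$H$-catenodoid}, according to the orientation of the triangle.

\section{Conjugate construction of $(H,2)$-nodoids with arbitrary genus}\label{sec:construction}

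\subsection{The initial minimal graph}

Let $n=g+1$. Our parameters are a small $\delta>0$ and a point $\lambda=(m,\beta,\zeta)$ of the $(3n-2)$-dimensional set $\Lambda\subset\R^{3n}$ defined by
\[
m_j>0,\qquad \beta_1<\dots<\beta_n,\qquad \zeta_1<\dots<\zeta_n,\qquad \textstyle\sum m_j=2Hn,\qquad\sum\zeta_j=0.
\]
We keep $\lambda$ in a compact set $B\subset\Lambda$. All constants and error terms depend only on $H$, $n$ and $B$.

Define $p_j=(x_j,y_j)$, $0\leq j\leq n$, as follows. We set $p_0=(0,0)$, and require that $p_j-p_{j-1}$ be a positive multiple of $(1,\delta\beta_j)$ and that the geodesic segment $l_j=\overline{p_{j-1}p_j}$ have length $\pi m_j\delta^2$. Thus
\begin{equation}\label{eq:vertices}
x_j-x_{j-1}=\pi m_j\delta^2+O(\delta^4),\qquad y_j-y_{j-1}=\pi m_j\beta_j\delta^3+O(\delta^5).
\end{equation}
Let $l_-=\{x=0,\ y\geq0\}$, and let $l_+$ be the geodesic ray from $p_n$ asymptotic to $l_-$ (parallel to it if $c=0$). These sides bound a convex domain
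\begin{equation}\label{eq:thin}
\Omega\subset\{0<x<C\delta^2e^{-cy},\ y>-C\delta^3\},
\end{equation}
whose interior angle at $p_j$, $0<j<n$, is
\begin{equation}\label{eq:angle}
\varphi_j=\pi-\delta(\beta_{j+1}-\beta_j)+O(\delta^3).
\end{equation}

Let $\wt h_j$ be the horizontal lift of $l_j$ starting at height $\delta\zeta_j$. Along it, $z=\delta\zeta_j+O(\delta^5)$. For $0<j<n$, join $\wt h_j$ to $\wt h_{j+1}$ by a vertical segment $\wt v_j$, whose length is $b_j=\delta(\zeta_{j+1}-\zeta_j)+O(\delta^5)$. Add a downward vertical ray $\wt v_0$ over $p_0$ and an upward one $\wt v_n$ over $p_n$. This gives a contour
\[
\Gamma=\wt v_0\cup\wt h_1\cup\wt v_1\cup\dots\cup\wt h_n\cup\wt v_n,
\]
which we travel in this order.

\begin{lemma}\label{lem:existence}
There is a minimal graph $u$ over $\Omega$ with boundary values $\wt h_j$ over $l_j$ and $\pm\infty$ over $l_\pm$.
\end{lemma}

\begin{proof}
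Let $u_R$ be the solution over $\Omega\cap\{y<R\}$ with the given values over the $l_j$, with $\pm R$ over $l_\pm$, and with $0$ over the remaining side. A geodesic through an interior point of $l_n$ and a point of $l_-$ cuts off a bounded part of $\Omega$. Enclose this part in a convex polygon with one side on that geodesic. The solution with $+\infty$ on that side and $0$ on the others, plus a constant, bounds $u_R$ from above for all large $R$. Hence $u_R$ is uniformly bounded above on compact subsets of $\overline\Omega\setminus l_+$. Likewise it is uniformly bounded below on compact subsets of $\overline\Omega\setminus l_-$. By (F1), a subsequence converges to a solution with the desired values.
\end{proof}

The same barriers apply to any solution $u$. Let $\wt\Sigma$ be the closure of its graph, so that $\partial\wt\Sigma=\Gamma$. Since $\Omega$ is thin, most of $\wt\Sigma$ is also a graph in the direction of $x$. Write
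\[
w=z+\ii y,\qquad d(w)=\min\{1,|w-\delta\zeta_1|,\dots,|w-\delta\zeta_n|\}.
\]
Given a large $L$, let $\mathcal D$ be the closed part of $\{d\geq L\delta^2\}$ that lies above the projections of the $\wt v_j$ to the $w$-plane. Up to errors $O(\delta^3)$, it is the upper half-plane minus $n$ half-disks.

\begin{lemma}\label{lem:graph}
There is $L$ such that, for small $\delta$, the set $\wt\Sigma\cap\{d\geq L\delta^2\}$ is a graph $x=f(w)$ over $\mathcal D$ with
\begin{equation}\label{eq:schauder}
|\nabla^kf|\leq C\delta^2d^{-k},\qquad 0\leq k\leq3.
\end{equation}
Moreover:
\begin{enumerate}
\item $\nu$ and $\nabla\nu$ tend to zero at infinity;
\item $|\nabla f|\leq C\delta^2/y$ for $y\geq1$;
\item if $H=\frac12$, then $|w|\,\nu+|w|^2|\nabla\nu|\leq C\delta^2$ for $|w|\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Omega\times\R$ the metric is Euclidean up to $O(\delta^2)$. Apply~\eqref{eq:area} to $K=(\Omega\times\R)\cap\{|w-w_0|<r\}$, where $\delta^2\leq r\leq1$. Its boundary consists of two faces over $l_\pm$ and a remainder of area $O(\delta^2r)$. Hence
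\[
\Area(\wt\Sigma\cap B_r(p))\leq(1+Cr+C\delta^2/r)\,\pi r^2,\qquad p\in\wt\Sigma,
\]
and half of this bound holds if $p$ lies on some $\wt v_j$.

Let $d(p)\geq L\delta^2/2$ and $r=\varepsilon d(p)$, where $\varepsilon$ is chosen small and then $L$ large. If $p\in\wt v_j$, then (F3) applies to the union of $\wt\Sigma$ with its image under the axial symmetry about $\wt v_j$. If $p$ is at distance at least $\varepsilon_1r/4$ from $\Gamma$, then (F3) applies to $\wt\Sigma$ with that radius. So every such $p$ is the center of a ball, of radius comparable to $d(p)$, in which $\wt\Sigma$ is part of a single disk or half-disk with $|\wt A|\leq C/d(p)$.

By~\eqref{eq:thin}, this disk lies in a slab of width $O(\delta^2)$, which is much smaller than its radius. It is therefore a graph $x=f(w)$ with small gradient, and it contains every point of $\wt\Sigma$ with the same $w$ as $p$. The half-disks lie on the side $y\geq y_j$, again by~\eqref{eq:thin}. Thus the projection to $\mathcal D$ is injective, open and proper, and so it is bijective. The plane $x=0$ is minimal, so $f$ solves a homogeneous linear elliptic equation. It is $O(\delta^2)$, and it is constant on each straight piece of $\partial\mathcal D$. Schauder estimates give~\eqref{eq:schauder}.

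With $f_2=(f_y+2HS(f)f_z)/\cosh(cf)$ and $W=(1+f_2^2+f_z^2)^{1/2}$, we have
\begin{equation}\label{eq:normal}
N=\frac{-E_1+f_2E_2+f_z\xi}{W},\qquad \nu=\frac{f_z}{W}.
\end{equation}
As $z\to\pm\infty$ with $y$ bounded, the bounds in Lemma~\ref{lem:existence} show that $\wt\Sigma$ approaches $l_\pm\times\R$. The convergence is $C^2$ by~\eqref{eq:schauder}. If $H<\frac12$, then $f$ is $O(\delta^2e^{-cy})$ for $y\geq1$, and by interior estimates so are its derivatives. This proves (1) and (2) in that case.

Let $H=\frac12$. Then $f$ is a critical point of $\int W$, with $W^2=1+(f_y+ff_z)^2+f_z^2$. On $\{|w|\geq1\}$ its equation reads $a^{jk}f_{jk}=b$, where $a^{jk}$ differs from the identity by $O(\delta^2)$ and $|b|\leq C|\nabla f|^2$. Put
\[
Q(R)=\sup_{|w|\geq1}\min\{|w|,R\}\,|\nabla f|.
\]
The interior and boundary $W^{2,p}$ estimates, rescaled to disks of radius $\frac12\min\{|w|,R\}$, give $Q(R)\leq C(\delta^2+Q(R)^2)$. Since $Q$ is continuous and $Q(1)=O(\delta^2)$, we get $Q(R)=O(\delta^2)$ uniformly in $R$. Rescaled Schauder estimates then give $|\nabla^2f|\leq C\delta^2/|w|^2$. All three items follow.
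\end{proof}

\begin{lemma}\label{lem:unique}
The solution $u$ is unique. For fixed $\delta$, it depends continuously on $\lambda$, and so does the normal of $\wt\Sigma$ at interior points of the $\wt v_j$.
\end{lemma}

\begin{proof}
Let $u,v$ be two solutions, and let $\chi$ be the truncation of $u-v$ to $[-1,1]$. We have $\chi\to0$ at the open sides $l_j$, and $X_u-X_v\to0$ at the open sides $l_\pm$. By Lemma~\ref{lem:graph}(2) and~\eqref{eq:normal}, $|X_u-X_v|\leq C/R$ on $\{y=R\}$. The divergence theorem yields
\[
\int_{\Omega\cap\{y<R\}}\langle\nabla\chi,X_u-X_v\rangle\leq C/R.
\]
The integrand is nonnegative, and it is positive where $|u-v|<1$ and $\nabla u\neq\nabla v$. Hence $u=v$.

Let $\lambda'\to\lambda$. The barriers of Lemma~\ref{lem:existence} and the local barriers can be chosen uniformly. By uniqueness, the solutions converge to $u$, with uniform behavior along the open sides. In a small ball about an interior point of $\wt v_j$, the surfaces therefore converge smoothly and with multiplicity one away from $\wt v_j$. By~\eqref{eq:area}, their area in an $\varepsilon$-tube about $\wt v_j$ is $O(\varepsilon)$. So the areas converge, and (F3), applied after axial symmetry, gives smooth convergence up to $\wt v_j$.
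\end{proof}

\begin{lemma}\label{lem:blowup}
Let $\Phi=f_z-\ii f_y$ and fix $R>0$. Uniformly for $w\in\mathcal D$ with $|w|\leq R\delta$,
\[
\Phi(w)=\ii\delta^2\sum_{k=1}^n\frac{m_k}{w-\delta\zeta_k}+o\Big(\frac{\delta^2}{d(w)}\Big)\qquad\text{as }\delta\to0\text{ and }\frac{d(w)}{\delta^2}\to\infty.
\]
\end{lemma}

\begin{proof}
Take any such sequence $(\delta,\lambda,w_0)$. We may assume that $\lambda$ converges, that $d_0=d(w_0)$ equals $|w_0-\delta\zeta_j|$ for a fixed $j$, and that each $\delta(\zeta_k-\zeta_j)/d_0$ has a limit $e_k\in[-\infty,\infty]$. By~\eqref{eq:schauder}, the functions $\delta^{-2}f(\delta\zeta_j+d_0w)$ subconverge locally in $C^1$ on the closed upper half-plane minus the finite $e_k$.

The limit is bounded. It is harmonic, because $f$, $\nabla f$ and $d_0$ tend to zero. By~\eqref{eq:vertices}, its boundary values are locally constant and jump by $\pi m_k$ at each finite $e_k$. So it equals a constant minus $\sum m_k\arg(w-e_k)$, summed over the finite $e_k$. Differentiating gives the claim, since the terms with infinite $e_k$ are absorbed by the error.
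\end{proof}

\subsection{The conjugate surface and the period problems}

Let $\Sigma$ be the conjugate of $\wt\Sigma$. Its boundary consists of curves $h_j$ in vertical planes $\gamma_j\times\R$ and curves $v_j$ in slices. We have $\nu>0$ off the $v_j$; on the open arcs $h_j$ this is the boundary maximum principle applied to $\wt\Sigma$ and $l_j\times\R$.

The Jacobi field $\nu$ vanishes along $v_j$, and $\langle\nabla\nu,\partial_t\rangle=-\theta'$ there by~\eqref{eq:kg}. So $\theta'\neq0$ by Hopf's lemma. The inner conormal $\eta$ of $\wt\Sigma$ along $\wt v_j$ points into $\overline\Omega$. It is tangent to $\wt h_j$ at the lower endpoint and to $\wt h_{j+1}$ at the upper endpoint. Hence it turns clockwise, that is, $\theta'<0$. In particular, $\Sigma$ leaves each $v_j$ upwards.

For $0<j<n$, parameterize $v_j$ by arc length $s\in[0,b_j]$, and put $\vartheta(s)=\theta(0)-\theta(s)$. This function increases from $0$ to $\varphi_j$. The geodesics $\gamma_j$ and $\gamma_{j+1}$ are normal to $v_j$ at its endpoints. Let $r$ be the signed distance to $\gamma_j$, with $v_j'(0)=\nabla r$. Let $\psi$ be the angle from $\nabla r$ to $v_j'$, oriented towards $N$. By~\eqref{eq:kg},
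\begin{equation}\label{eq:ode}
r(s)=\int_0^s\cos\psi,\qquad \psi(s)=\vartheta(s)+2Hs-\int_0^s\tanh r\,\sin\psi.
\end{equation}
We define the period functions
\[
\mathcal P_1^j=t(v_j)-t(v_{j-1})\quad(1\leq j\leq n),\qquad
\mathcal P_2^j=\psi(b_j)-\pi,\quad \mathcal P_3^j=r(b_j)\quad(0<j<n).
\]
If they all vanish, then the $v_j$ lie in one slice and $\gamma_1=\dots=\gamma_n$.

By~\eqref{eq:daniel}, we have $dt=\langle N,E_2\rangle\,dx-\langle N,E_1\rangle\cosh(cx)\,dy$, with $N$ the normal of $\wt\Sigma$. Thus $t$ is a $1$-Lipschitz function on $\Omega$, and over $\mathcal D$
\begin{equation}\label{eq:dt}
dt=\frac{f_2\,df+\cosh(cf)\,dy}{W}.
\end{equation}
Lemma~\ref{lem:unique} now shows that $\mathcal P_1^j$ is continuous in $\lambda$. Together with~\eqref{eq:ode}, dominated convergence and Gronwall's inequality, it shows the same for $\mathcal P_2^j$ and $\mathcal P_3^j$.

\subsection{Solving the period problems}

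\begin{lemma}\label{lem:periods}
As $\delta\to0$, uniformly on $B$,
\begin{align}
\frac{\mathcal P_1^j}{\pi m_j\delta^3}&\longrightarrow\beta_j-\sum_{k\neq j}\frac{m_k}{\zeta_j-\zeta_k},\label{eq:P1}\\
\frac{\mathcal P_2^j}{\delta}&\longrightarrow2H(\zeta_{j+1}-\zeta_j)-(\beta_{j+1}-\beta_j),\label{eq:P2}\\
\frac{\mathcal P_3^j}{\delta^2|\log\delta|}&\longrightarrow m_j-m_{j+1}.\label{eq:P3}
\end{align}
\end{lemma}

\begin{proof}
Fix a small $\rho>0$, and integrate~\eqref{eq:dt} along the arc $\mathcal D\cap\{|w-\delta\zeta_j|=\rho\delta\}$. It runs clockwise from $\wt v_{j-1}$ to $\wt v_j$. On it $f=O(\delta^2)$ and $\nabla f=O(\delta)$, so
\[
dt=dy+f_y\,df-\tfrac12|\nabla f|^2dy+O(\delta^4)|dw|=dy-\tfrac12\im(\Phi^2dw)+O(\delta^4)|dw|.
\]
By Lemma~\ref{lem:blowup},
\[
\mathcal P_1^j=y_j-y_{j-1}+\frac{\delta^3}{2}\im\int\Big(\sum_k\frac{m_k}{w-\zeta_k}\Big)^2dw+o(\delta^3),
\]
where the integral is over the clockwise upper half-circle of radius $\rho$ about $\zeta_j$. The integrand is real on the real axis. Hence the imaginary part of the integral is $-\pi$ times the residue at $\zeta_j$, and this residue is $2m_j\sum_{k\neq j}m_k/(\zeta_j-\zeta_k)$. Now~\eqref{eq:vertices} gives~\eqref{eq:P1}.

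Since $|r|\leq b_j=O(\delta)$, equation~\eqref{eq:ode} gives $\psi=\vartheta+2Hs+O(\delta^2)$. With~\eqref{eq:angle}, this proves~\eqref{eq:P2}.

The conormal $\eta$ starts at $-E_1+O(\delta)$ and rotates by the angle $\vartheta$. Therefore
\[
\mathcal P_3^j=\int_0^{b_j}\cos\vartheta\,ds+O(\delta^2)=-\int_{\wt v_j}\langle\eta,E_1\rangle\,dz+O(\delta^2).
\]
Over $\mathcal D$ we have $\langle\eta,E_1\rangle=f_y\,(f_y^2+\cosh^2(cf))^{-1/2}$. Given $\varepsilon>0$, Lemma~\ref{lem:blowup} provides $L'\geq L$ such that, for small $\delta$,
\[
\Big|\langle\eta,E_1\rangle+\delta^2\sum_k\frac{m_k}{z-\delta\zeta_k}\Big|\leq\frac{\varepsilon\delta^2}{d}\qquad\text{on }\wt v_j\cap\{d\geq L'\delta^2\}.
\]
The rest of $\wt v_j$ has length $O(L'\delta^2)$. Only the terms $k=j$ and $k=j+1$ produce $\log\delta$ upon integration, and we obtain
\[
\big|\mathcal P_3^j-(m_j-m_{j+1})\delta^2|\log\delta|\big|\leq2\varepsilon\delta^2|\log\delta|+C(L')\delta^2.
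\]
This proves~\eqref{eq:P3}.
\end{proof}

\begin{proposition}\label{prop:solve}
The set $B$ can be chosen so that, for every small $\delta$, all the periods vanish at some $\lambda\in B$.
\end{proposition}

\begin{proof}
Let $\mathcal P:\Lambda\to\R^{3n-2}$ be the limit map in Lemma~\ref{lem:periods}. The Hermite polynomial of degree $n$ solves $p''-2\zeta p'+2np=0$ and has simple real zeros $\zeta_1<\dots<\zeta_n$. Evaluating the equation at the zeros gives Stieltjes' relations
\[
\zeta_j=\sum_{k\neq j}\frac1{\zeta_j-\zeta_k}.
\]
Together with $m_j=2H$ and $\beta_j=2H\zeta_j$, these numbers define a zero $\lambda_*\in\Lambda$ of $\mathcal P$.

Let $(\dot m,\dot\beta,\dot\zeta)\in\ker d\mathcal P_{\lambda_*}$. By~\eqref{eq:P3} and $\sum\dot m_j=0$, we have $\dot m=0$. Summing~\eqref{eq:P1} over $j$ then gives $\sum\dot\beta_j=0$. So~\eqref{eq:P2} and $\sum\dot\zeta_j=0$ give $\dot\beta=2H\dot\zeta$. Finally, multiply the linearization of~\eqref{eq:P1} by $\dot\zeta_j$ and sum, to get
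\[
\sum_j\dot\zeta_j^2+\sum_{j<k}\frac{(\dot\zeta_j-\dot\zeta_k)^2}{(\zeta_j-\zeta_k)^2}=0.
\]
Thus $\lambda_*$ is a nondegenerate zero, and $\mathcal P$ has degree $\pm1$ on a small closed ball $B$ about $\lambda_*$. The normalized period maps are continuous and converge uniformly to $\mathcal P$. For small $\delta$ they have the same degree, and hence a zero.
\end{proof}

From now on $\lambda$ solves the period problems, and the $v_j$ lie in $\{t=0\}$. The union of $\Sigma$ with its mirror image in this slice is a plane with $n$ holes, all of whose boundary curves lie in $\gamma_1\times\R$. Reflecting in this vertical plane, we get an orientable $H$-surface $\Sigma^*_\delta$ without boundary. It has genus $n-1=g$ and two ends.

\subsection{The ends and Alexandrov-embeddedness}

Given an $H$-cylinder $\alpha\times\R$, we use normal coordinates $(s,r)$ in $\h^2$. Here $s$ is the arc length of $\alpha$, and $r$ is the signed distance to $\alpha$, positive on the convex side.

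\begin{lemma}\label{lem:ends}
For small $\delta$, each end of $\Sigma^*_\delta$ is a graph $r=F(s,t)$ over the complement of a compact set in an $H$-cylinder, and $F_t<0$ for $t>0$. If $H<\frac12$, then $F>0$ and $F\to0$ at infinity.
\end{lemma}

\begin{proof}
For $|w|\geq1$, equation~\eqref{eq:dt} gives $dt=dy+O(\delta^4)|dw|$. So, after reflection in $\{t=0\}$, the end is parameterized by the points $(z,t)$ outside a square. Its metric is uniformly equivalent to $dz^2+dt^2$. Each level set of $t$ is a complete curve or a pair of rays.

Suppose $H<\frac12$. By~\eqref{eq:level} and Lemma~\ref{lem:graph}(1), the curvature of the level curves tends to $2H<1$ at infinity. After enlarging the square, they are uniform quasi-geodesics. Any two level sets are at bounded distance from each other. Hence all of them have the same ideal endpoints $q_\pm$ as $z\to\pm\infty$, and $q_-\neq q_+$. The projection of the end stays at bounded distance from the geodesic $q_-q_+$.

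Let $\alpha$ be the curve of curvature $2H$ from $q_-$ to $q_+$ which bends to the same side as the level curves. Any divergent sequence in the end can be brought into a compact set by translations preserving $\alpha\times\R$. The level curves through these points then subconverge in $C^1$ to a complete curve of curvature $2H$ from $q_-$ to $q_+$, which must be $\alpha$. Therefore, outside a compact set, each level set is a normal graph over $\alpha$ or over two disjoint rays of $\alpha$. This gives $F$, with $F\to0$ and $N-\nabla r\to0$.

Suppose $H=\frac12$. Given an ideal point $q$, take half-plane coordinates $(X,Y)$ with $q=\infty$. Let $\omega$ be the angle from $\partial_Y$ to the horizontal part of $N$. Along a level curve, $\omega'=k_g-\cos\omega$. In the direction $T/|T|$, the projection to $\h^2$ moves with speed $|\nu|$ along the horizontal part of $N$. The frame $\{Y\partial_X,Y\partial_Y\}$ then turns at rate $|\nu\sin\omega|$, while the horizontal part of $N$ turns at rate $O(|AT|)=O(|\nabla\nu|)$. By~\eqref{eq:level} and Lemma~\ref{lem:graph}(3),
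\begin{equation}\label{eq:riccati}
|\nabla\omega|\leq C\big(\omega^2+\delta^2|w|^{-2}\big),\qquad|w|\geq1.
\end{equation}

Choose $q=q_R$ so that $\omega=0$ at the point $z=R$ of $v_n$. Integrate~\eqref{eq:riccati} backwards along $v_n$. As long as $|\omega|\leq\delta/z$ we get $|\omega|\leq C\delta^2/z$, so the latter bound holds for $1\leq z\leq R$. Now fix an accumulation point $q$ of $q_R$ as $R\to\infty$. The same continuity argument along the arcs $|w|=\mathrm{const}$, starting from $v_n$, gives $|\omega|\leq C\delta^2/|w|$ for all $|w|\geq1$.

Along the level curves, $X'=Y\cos\omega$ and $(\log Y)'=\sin\omega$. So $X$ is monotone, and $Y$ is bounded below by a multiple of $|z|^{-1/2}$ for large $|z|$, locally uniformly in $t$. Consequently $|X|\to\infty$ as $|z|\to\infty$, with opposite signs in the two directions. The end is thus a graph $\log Y=F(X,t)$ over the horocylinder $\{Y=1\}$ minus a compact set, and again $N-\nabla r\to0$.

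In both cases $\nu$ has the sign of $-F_t$, so $F_t<0$ for $t>0$. If $H<\frac12$, this and $F\to0$ imply $F>0$.
\end{proof}

\begin{lemma}\label{lem:height}
For small $\delta$, we have $t>0$ on $\Sigma\setminus\bigcup_jv_j$.
\end{lemma}

\begin{proof}
We use Rad\'o's intersection argument, with the comparison surfaces of~\cite{CMR,CS}. Let $\mathcal S=\{z=v\}$ be either an umbrella centered over $\Omega\cap\{y\leq1\}$, or the surface $\mathcal I$ whose axis contains some $\wt h_j$. The points of $\Gamma$ below $\mathcal S$ form an initial arc of $\Gamma$, and those above form a final arc. For the umbrella, this holds because the height over $\mathcal S$ increases along all of $\Gamma$. For $\mathcal I$, it holds because $v=\delta\zeta_j+O(\delta^2)$ over $l_1\cup\dots\cup l_n$.

We claim that the part of $\wt\Sigma$ above $\mathcal S$ is connected. For $y\geq1$ we have $u_x=1/f_z\geq y/(C\delta^2)>|v_x|$. So $\{u>v\}$ meets each of these cross-sections of $\Omega$ in an interval adjacent to $l_+$. By Lemma~\ref{lem:graph}, every unbounded component of the part above $\mathcal S$ therefore reaches $\wt v_n$. A bounded component must meet $\Gamma$, by the maximum principle with vertical translates of $\mathcal S$. Hence every component meets the final arc, which proves the claim. The part below $\mathcal S$ is connected for the same reason.

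Suppose $\nu(p)=1$ at an interior point. Then $d(p)<L\delta^2$ by~\eqref{eq:normal}, and $\mathcal U_p$ is tangent to $\wt\Sigma$ at $p$. Around $p$ there are at least four sectors, alternately above and below $\mathcal U_p$. This contradicts the claim, by the Jordan curve theorem. So $t$ has no interior critical points.

Now take $\mathcal S=\mathcal I$. Suppose that $\langle\eta,\xi\rangle$ is positive at a point of $\wt h_j$ and negative at a later point, where $\eta$ is the inner conormal. Then we can join the first point to $\wt v_n$ above $\mathcal I$, and the second to $\wt v_0$ below $\mathcal I$. These two arcs would have to cross, which is impossible. By~\eqref{eq:daniel}, the derivative of $t$ along $h_j$ is $-\langle\eta,\xi\rangle$. So $t$ is first nondecreasing and then nonincreasing along $h_j$, strictly near the endpoints. Hence $t>0$ on the open arc $h_j$.

Finally, outside a compact set we have $t>0$ off $v_0\cup v_n$, by~\eqref{eq:dt}. A nonpositive interior value of $t$ would thus give an interior minimum, which has been excluded.
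\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By Proposition~\ref{prop:solve} and Lemma~\ref{lem:ends}, the surface $\Sigma^*_\delta$ is proper and has the stated topology, symmetries and ends.

By Lemma~\ref{lem:height}, the half $\Sigma^+$ of $\Sigma^*_\delta$ on which $\nu\geq0$ satisfies $\nu>0$ and $t>0$ in its interior. By Lemma~\ref{lem:ends}, the upper half of each end projects injectively to $\h^2$. Its projection is contained in the closed domain swept out by the normal geodesic rays that leave it towards $r=-\infty$. Replace the two half-ends of $\Sigma^+$ by these two domains. We obtain a surface $\Delta$ and a proper map $\pi:\Delta\to\h^2$ which is a local diffeomorphism in the interior. Extend $t$ by $+\infty$ at the added points, so that $t:\Delta\to[0,+\infty]$ is continuous. Then $(p,a)\mapsto(\pi(p),a)$ is a proper immersion of the $3$-manifold
\[
\{(p,a)\in\Delta\times\R:\ |a|\leq t(p)\},
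\]
whose boundary is $\Sigma^*_\delta$.

The reflection in $\gamma_1\times\R$ induces an isometry of $\Sigma^*_\delta$ whose fixed set has length $2\sum|l_j|=4\pi Hn\delta^2$. The isometry group of $\Sigma^*_\delta$ is finite, because its fundamental group is finitely generated and non-abelian. So each congruence class contains only finitely many members of the family.
\end{proof}

\begin{remark}
The degree argument does not give uniqueness of $\lambda$ for a given $\delta$, and we do not claim that $\Sigma^*_\delta$ varies continuously with $\delta$.
\end{remark}

\section{A Schoen-type theorem for embedded $H$-surfaces}\label{sec:schoen}

In this section $0<H<\frac12$, and $M$ is as in Theorem~\ref{th:B}. The normal $N$ has the direction of the mean curvature vector.

\subsection{The behavior of the ends}

\begin{lemma}\label{lem:regular}
Let $E$ be an end of $M$ asymptotic to $\mathcal C=\alpha\times\R$. Then, outside a compact set, $E$ is a normal graph over the complement of a compact set in $\mathcal C$. The defining function tends to zero with all its derivatives.
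\end{lemma}

\begin{proof}
Take $E$ to be an unbounded component of $M$ minus a large closed ball. It separates the complement of the ball into two components. Let $V$ be the one into which $N$ points.

\emph{Step 1.} Let $E^k$ and $V^k$ be the images of $E$ and $V$ under a divergent sequence of translations preserving $\mathcal C$. Assume that the $E^k$ have accumulation points, and that all of these lie in $\mathcal C$. We show that $E^k\to\mathcal C$ smoothly with multiplicity one, and that $V^k$ tends to the convex side. For a compactly supported field $Z$ and large $k$,
\begin{equation}\label{eq:variation}
\int_{E^k}\Div_{E^k}Z=2H\int_{V^k}\Div Z.
\end{equation}

We first bound the area, with a test field of the kind used by White~\cite{Wh}. Fix $q\in\mathcal C$, and let $\varrho$ be the signed distance to $\mathcal C$, positive on the concave side. Put $G=\varrho-\varepsilon\dist(\cdot,q)^2$ with $4\varepsilon<H$. The trace of $\Hess G$ on $T_q\mathcal C$ exceeds $H$. Hence there is $b>0$ such that $\operatorname{tr}_P\Hess G\geq H-b|\nabla^PG|^2$ for all $2$-planes $P$ in a small ball about $q$. The function $\chi=e^{bG}(G+a)_+^2$ then satisfies $\Div_P(\chi\nabla G)\geq H\chi$. For small $a>0$ and large $k$, it vanishes on $E^k$ in a fixed neighborhood of the boundary of the ball. After cutting off in that neighborhood, \eqref{eq:variation} bounds $\int_{E^k}\chi$. So the areas of the $E^k$ are locally bounded.

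By Allard's compactness theorem~\cite{All}, a subsequence converges as varifolds to $\mathcal C$ with a nonnegative integer multiplicity function $\Theta$. The monotonicity formula gives $\Theta\not\equiv0$. We may assume that the indicator function of $V^k$ tends to a constant $e_1\in\{0,1\}$ on the convex side and to $e_2\in\{0,1\}$ on the concave side. Passing to the limit in~\eqref{eq:variation}, with $Z$ normal to $\mathcal C$, gives $2H\Theta=2H(e_1-e_2)$. Thus $\Theta=e_1=1$ and $e_2=0$. By (F3), the convergence is smooth.

\emph{Step 2.} We show that $\dist(\cdot,\mathcal C)\to0$ on $E$. Over compact subsets of $\h^2$ this is part of the hypothesis. Step 1 applied to vertical translations shows that, over such sets and at large heights, $V$ corresponds to the convex side. It remains to study $E$ near an ideal endpoint of $\alpha$.

Use half-plane coordinates in which this endpoint is $\infty$ and $\alpha=\{X=Y\sinh d_H\}$. Fix $a$ so large that the wedges $\{\pm(X-Y\sinh d_H)>a\}$ miss the projection of the ball. Let $O^\pm_\rho$ be the intersection with $\h^2$ of the Euclidean disk of radius $\rho$ which is tangent to the line $X-Y\sinh d_H=\pm a$ at $(\pm a,0)$ from the side of the wedge. Then $O^+_\rho\times\R$ is the concave side of an $H$-cylinder, and $O^-_\rho\times\R$ is the convex side of another. Their closures miss the asymptotic boundary of $E$.

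For small $\rho$ these two regions are disjoint from $E$, with the second inside $V$ and the first outside. As $\rho$ grows, a first contact with $E$ would occur at a finite point, with equal mean curvature vectors. This is ruled out by the maximum principle. Hence $|X/Y-\sinh d_H|\leq a/Y$ on $E$, and the distance to $\mathcal C$ tends to zero near the endpoint.

Step 1 now applies along every divergent sequence in $E$. So, outside a compact set, the normal projection $E\to\mathcal C$ is a proper injective local diffeomorphism, and the lemma follows.
\end{proof}

Let $\mathcal C_j=\alpha_j\times\R$, $j=1,2$, be the asymptotic cylinders of $M$.

\begin{lemma}\label{lem:position}
There are a component $U$ of $(\h^2\times\R)\setminus M$ and components $O_j$ of $\h^2\setminus\alpha_j$, both convex or both concave, such that $\dist(O_1,O_2)>0$ and the set $D=(O_1\cup O_2)\times\R$ satisfies
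\[
\overline D\subset U,\qquad \dist(p,D)\to0\ \text{ as }p\text{ diverges in }\overline U.
\]
\end{lemma}

\begin{proof}
A high slice meets $M$ in two disjoint curves close to $\alpha_1$ and $\alpha_2$. They cut the slice into three regions. The two outer regions lie in one component $U$ of the complement of $M$, and the middle region lies in the other. Now $N$ points into $U$ everywhere or out of $U$ everywhere, and on the ends it points to the convex sides. So, as the height increases, the outer regions converge to disjoint domains $O_1,O_2$ which are both convex or both concave. Along each end, $U$ is on the side that faces $O_j\times\R$.

Fix $\varepsilon>0$. If $\dist(p,D)>\varepsilon$ and $p$ is far out, then one of the vertical rays from $p$ misses $M$ and eventually runs through the middle regions. Hence $p\notin\overline U$, which proves the last assertion.

Push $O_j$ into itself by a translation of length $a>0$ along a geodesic normal to $\alpha_j$. The image $O_j^a$ is at distance at least $a$ from $\alpha_1\cup\alpha_2$. For large $a$ we have $O_j^a\times\R\subset U$. As $a$ decreases, a first contact with $M$ at some $a>0$ would occur at a finite point, with equal mean curvature vectors. The maximum principle excludes this, and it also excludes a contact at $a=0$. Thus $\overline D\subset U$.

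Two disjoint concave domains $O_j$ are at distance at least $2d_H$. Two disjoint convex ones are $d_H$-neighborhoods of half-planes, so they are at positive distance unless $\alpha_1$ and $\alpha_2$ are tangent. In the latter case their common normal geodesic lies in $\overline O_1\cup\overline O_2$. By Lemma~\ref{lem:regular}, $M$ has points over this geodesic, contradicting $\overline D\subset U$.
\end{proof}

\subsection{Alexandrov reflection}

\begin{lemma}\label{lem:moving}
Let $P_a$, with $a$ in an interval $I$, be a continuous family of closed half-spaces bounded by slices or vertical planes. Let $R_a$ be the reflection in $\partial P_a$. Assume that $R_a(D\cap P_a)\subset D$ and $R_a(M)\neq M$ for all $a\in I$. If
\begin{equation}\label{eq:inclusion}
R_a(U\cap P_a)\subset U
\end{equation}
holds for one $a\in I$, then it holds for all $a\in I$. Moreover, it holds whenever $P_a$ misses a sufficiently large compact set.
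\end{lemma}

\begin{proof}
By the previous lemmas, the signed distance $\varrho$ to $M$, positive outside $U$, is smooth on $\{|\varrho|<\varepsilon\}$ for some $\varepsilon>0$. On $M$, its Laplacian is a constant $\mu=\pm2H$. The derivative of $\Delta\varrho$ along $\nabla\varrho$ is $-|\Hess\varrho|^2-\mathrm{Ric}(\nabla\varrho,\nabla\varrho)$, which tends to $1-4H^2>0$ along the ends. After decreasing $\varepsilon$, there is thus a compact set $K$ such that
\begin{equation}\label{eq:parallel}
\Delta\varrho>\mu\quad\text{on }\{0<\varrho<\varepsilon\}\setminus K.
\end{equation}

For $p\in P_a$ we have
\begin{equation}\label{eq:polar}
\dist(R_ap,U)\leq\dist(R_ap,D)\leq\dist(p,D).
\end{equation}
Indeed, a point of $D$ inside $P_a$ has its mirror image in $D$, and a point of $D$ outside $P_a$ is at least as close to $R_ap$ as to $p$. Define
\[
m(a)=\sup\{\dist(R_ap,U):\ p\in\overline U\cap P_a\},
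\]
with $m(a)=0$ if the set is empty. By~\eqref{eq:polar} and Lemma~\ref{lem:position}, the function $m$ is continuous, and the supremum is attained when it is positive. Condition~\eqref{eq:inclusion} is equivalent to $m(a)=0$.

Suppose $0<m(a)<\varepsilon$, and let $p^*=R_ap$ realize the supremum. Then $p\in M\setminus\partial P_a$. Near $p^*$, the domain $R_a(U)$ lies in $\{\varrho\leq m(a)\}$, so its outer normal at $p^*$ is $\nabla\varrho$. Comparing mean curvatures gives $\mu\geq\Delta\varrho(p^*)$. Hence $p^*\in K\setminus U$ by~\eqref{eq:parallel}. This compact set is at positive distance from $D$, so~\eqref{eq:polar} and Lemma~\ref{lem:position} prove the last assertion.

It remains to see that the closed set $\{m=0\}$ is open in $I$. Suppose $a_k\to a$ with $m(a_k)>0=m(a)$. The corresponding points $p_k^*\in K$ subconverge to a point $p^*\in M\cap R_a(M)$, at which $U$ and $R_a(U)$ have the same outer normal. If $p^*\notin\partial P_a$, then~\eqref{eq:inclusion} and the interior maximum principle show that the two surfaces agree near $p^*$. If $p^*\in\partial P_a$, both surfaces are orthogonal to $\partial P_a$ at $p^*$, and the boundary maximum principle gives the same conclusion. By analyticity $R_a(M)=M$, a contradiction.
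\end{proof}

The ideal arcs of $O_1$ and $O_2$ have disjoint interiors, so $O_1$ and $O_2$ are mirror images about a geodesic $\gamma$. Let $r$ be the signed distance to $\gamma$, and let $s$ be the arc length of the foot point on $\gamma$. Put $\sigma=1$ if the $O_j$ are concave and $\sigma=-1$ if they are convex. With a suitable origin and direction for $s$, the set $O_1\cup O_2$ is given by one of the inequalities
\begin{align}
\cosh\ell\,\sinh|r|-\sinh\ell\,\cosh r\cosh s&>\sigma\sinh d_H\qquad(\ell\geq0),\label{eq:case1}\\
\sinh|r|-e^s\cosh r&>\sigma\sinh d_H.\label{eq:case2}
\end{align}
The curves $\alpha_j$ share no ideal endpoint in~\eqref{eq:case1} with $\ell>0$, they share both if $\ell=0$, and they share exactly one in~\eqref{eq:case2}.

Let $\Pi=\gamma\times\R$. The set $\overline U\cap\Pi$ is compact by Lemma~\ref{lem:position}, and $U\cap\Pi$ is nonempty because $U$ is connected.

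\begin{proposition}\label{prop:symmetry}
After translating $s$ and $t$, the surface $M$ is symmetric about $\{t=0\}$, $\{s=0\}$ and $\Pi$. The piece $\Sigma=M\cap\{r,s,t\geq0\}$ is simply connected. It is bounded by a compact arc $h_1\subset\Pi$ and by two rays $h_2\subset\{s=0\}$ and $v\subset\{t=0\}$. Moreover, $\nu\neq0$ on $\Sigma\setminus v$.
\end{proposition}

\begin{proof}
Every symmetry of $M$ preserves $U$ and $D$.

Take first $P_a=\{t\geq a\}$. At most one $R_a$ preserves $M$, since $\overline U\cap\Pi$ is compact and nonempty. If none did, then~\eqref{eq:inclusion} would hold for all $a\in\R$, and $U\cap\Pi$ would contain a vertical ray. So exactly one does, say $R_0$, and~\eqref{eq:inclusion} holds for $a\geq0$.

Take next $P_a=\{s\geq a\}$. In case~\eqref{eq:case2}, and in case~\eqref{eq:case1} with $\ell=0$, we have $R_a(D\cap P_a)\subset D$ for all $a$. The previous argument then produces a plane of symmetry. This rules out~\eqref{eq:case2}, where $D$ has no such symmetry. If $\ell=0$, we place the plane at $s=0$. If $\ell>0$, Lemma~\ref{lem:moving} applies with $I=(0,\infty)$, and~\eqref{eq:inclusion} passes to the limit $a=0$. The same holds with $s$ replaced by $-s$, so $M$ is symmetric about $\{s=0\}$.

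Finally, let $s'$ be the signed distance to the geodesic $\{s=0\}$, and let $r'$ be the value of $r$ at the foot point. In these coordinates
\[
D=\{\cosh s'\,\sinh(|r'|-\ell)>\sigma\sinh d_H\}.
\]
Lemma~\ref{lem:moving} applies to $P_a=\{r'\leq a\}$, $a>0$. For large $a$, condition~\eqref{eq:inclusion} holds because $\{r'\geq a\}\subset D$. So it holds for all $a\geq0$. Exchanging the ends, we find that $M$ is symmetric about $\Pi$.

The inclusions just obtained show that a point of $U$ stays in $U$ when $|t|$ or $|s|$ decreases, and when $|r'|$ increases with $s'$ fixed. Hence the Jacobi fields $\langle N,\partial_t\rangle$ on $M\cap\{t>0\}$ and $\langle N,\partial_{r'}\rangle$ on $M\cap\{r>0\}$ do not change sign. Neither vanishes on an open set, since $M$ is analytic and is not invariant under these translations. So they have no zeros.

Consequently, the projection along the orbits of $\partial_{r'}$ is a homeomorphism from $M\cap\{r\geq0\}$ onto $\Pi\setminus U$. The compact set $\overline U\cap\Pi$ has smooth boundary, because $M$ is orthogonal to $\Pi$. With each point $(s,t)$ it contains the rectangle $[-|s|,|s|]\times[-|t|,|t|]$. It is therefore a disk meeting each axis in an interval, and the description of $\Sigma$ follows.
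\end{proof}

\subsection{The conjugate of the fundamental piece}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $\wt\Sigma$ be the minimal surface conjugate to the piece $\Sigma$ of Proposition~\ref{prop:symmetry}. It is bounded by a horizontal segment $\wt h_1$, a horizontal ray $\wt h_2$ orthogonal to it, and a vertical ray $\wt v$. Let $o=\pi(\wt h_1\cap\wt h_2)$ and $p=\pi(\wt v)$, and let $q$ be the ideal endpoint of $\pi(\wt h_2)$. Let $\wt\Delta$ be the open right triangle $opq$. We show that $\wt\Sigma$ is a Jenkins--Serrin graph over $\wt\Delta$.

By Lemma~\ref{lem:regular}, outside a compact set $\Sigma$ is a graph over a quadrant $\{a\geq0,\ t\geq0\}$ of a cylinder, where $a$ is horizontal arc length. Here $h_2=\{a=0\}$ and $v=\{t=0\}$. Each curve $a=\mathrm{const}$ is at bounded intrinsic distance from $h_2$. So the projection of its conjugate tends to $q$ as $t\to\infty$, uniformly for bounded $a$.

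As $a\to\infty$, uniformly in $t$, these curves have intrinsic geodesic curvature tending to zero and velocity tending to $T$. Also $\nu\to0$ and $AT\to0$. By~\eqref{eq:daniel}, the vector $T$ is horizontal in $\wt\Sigma$ and $\langle\wt AT,T\rangle\to0$. Hence the projections of the conjugate curves have speed tending to $1$ and curvature tending to $0$. They run from $p$ to $q$. By Section~\ref{subsec:models}, they are uniform quasi-geodesics whose distance to the ray $pq$ tends to zero.

Thus $\pi$ is a local diffeomorphism on the interior of $\wt\Sigma$, and the image of any sequence leaving all compact subsets of the interior accumulates only in $\partial\wt\Delta\cup\{q\}$. It follows that $\pi$ is a covering, possibly empty, over each of the two components of the complement of $\partial\wt\Delta$. It is empty over the exterior component, since the image has no ideal accumulation point other than $q$. The image is open, so it is contained in $\wt\Delta$. Hence the interior of $\wt\Sigma$ is a graph over $\wt\Delta$.

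Its boundary values over the legs are $\wt h_1$ and $\wt h_2$. A sequence in $\wt\Delta$ converging to an interior point of $pq$ corresponds to $a\to\infty$ with $t$ bounded. The corresponding points of $\wt\Sigma$ are at bounded distance from a divergent sequence in $\wt v$. So the value over $pq$ is $+\infty$ or $-\infty$, according to the direction of $\wt v$. In the second case, the axial symmetry about $\wt h_1$ turns it into $+\infty$; this amounts to replacing $\Sigma$ by its mirror image in $\Pi$.

Therefore $\wt\Sigma$ is the unique graph described at the end of Section~\ref{subsec:conj}, and $M$ is an $H$-catenoid or an $H$-catenodoid.
\end{proof}

\end{document}
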